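\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\C{\mathbf{C}}
\renewcommand\P{\mathbf{P}}
\newcommand\U{\mathbf{U}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Cyclic powers and toral rank]{Cyclic powers and the toral rank
of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


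\begin{abstract}
Let $X$ be a nonsingular complex variety of dimension $n$ on which a
reductive group of rank $r$ acts with finite stabilizers.  Halperin's
toral rank conjecture predicts that the topological K-group of $X$ has
rank at least $2^r$.  We show that its rank is at least
$\exp\bigl(\frac19\sqrt{r^3/n}\bigr)$.  If $X$ has no rational
cohomology in degrees strictly between $0$ and $c$, the rank is also
at least $\exp\bigl(\frac18r\sqrt[3]{c/n}\bigr)$.  We give
corresponding estimates for singular varieties, for actions with
infinite stabilizers, and for graded free complexes over a polynomial
ring.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Equivariant K-theory links a compact connected Lie group $G$ both to a
maximal torus $T$ and to the trivial group.  The first link is
completely understood.  For a compact $G$-space $X$, Atiyah
\cite{atiyah;bott} split $K_G^*(X)$ off from $K_T^*(X)$, and Harada,
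Landweber and Sjamaar \cite{hls} identified the summand by means of
divided difference operators.  If $\pi_1(G)$ is torsion-free, their
argument shows that each of the two modules determines the other.  The
second link, from $K_G^*(X)$ to $K^*(X)$, is only a spectral sequence,
and it is not known how much can cancel in it.  The basic problem here
is Halperin's toral rank conjecture \cite{halperin}: if a group of
rank $r$ acts with finite stabilizers, then $K^*(X)$ should have rank
at least $2^r$.  Equivalently, the rational Betti numbers of $X$
should add up to at least $2^r$.

The general lower bounds that we know of in the literature are linear
in $r$; see Allday and Puppe \cite{allday-puppe} and Amann
\cite{amann}.  Walker \cite{walker} proved the analogue of the
conjecture for resolutions of modules, from which Amann and Zoller
\cite{amann-zoller} deduced the conjecture under formality hypotheses.
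Iyengar and Walker \cite{iyengar-walker} showed that the analogue for
arbitrary free complexes is false in characteristic zero.  VandeBogert
\cite{vandebogert} recently proved it in characteristic $2$.  His
theorem concerns Betti numbers modulo $2$, which can be much larger
than the rational ones.

In this paper we treat algebraic actions on complex varieties, with no
assumptions on formality, torsion or singularities.  Our main result,
Theorem \ref{theorem;rank}, is that the compactly supported rational
Betti numbers of a variety of dimension $n$ add up to at least
$\exp\bigl(\frac19\sqrt{r^3/n}\bigr)$.  Here $r$ is the rank of the
group minus the largest rank of a stabilizer.  The bound is
exponential in $r$ if $n=O(r)$, and it exceeds every power of $r$ as
long as $n=o\bigl(r^3/(\log r)^2\bigr)$.  For highly connected
varieties we obtain a bound of the form $\exp(\gamma r^{2/3})$ in
arbitrarily large dimensions (Theorem \ref{theorem;connected} and
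Example \ref{example;connected}).  These results fall short of the
conjecture.  They do not reach $2^r$, they depend on the dimension,
and they do not apply to general topological spaces (Remark
\ref{remark;topological}).

The proof starts from the weight polynomial $P_X$, an Euler
characteristic refined by the mixed Hodge structure.  Graded Euler
characteristics were used to bound Betti numbers by Deninger and
Singhof \cite{deninger-singhof} in the case of nilpotent Lie algebras.
It is well known that $P_X$ has a zero of order $r$ at $1$.  This fact
alone, however, cannot give much more than $\exp(r^2/n)$ (Remark
\ref{remark;divisible}).  The new point is that, if $X$ has little
cohomology, then $P_X$ is small on a far longer arc of the unit circle
than the order of this zero accounts for.

To see this we let a cyclic group permute the factors of $X^k$ and
compute its character on the cohomology of the orbit space
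(Proposition \ref{proposition;character}).  This is the mechanism of
Atiyah's construction of the Adams operations \cite{atiyah;power},
which was adapted to free complexes by Brown, Miller, Thompson and
Walker \cite{bmtw}.  The idea of comparing the character with the size
of the cohomology is Walker's \cite{walker}, who used it for $k=2$.
We take $k$ to be about $r$ divided by the logarithm of the total
Betti number.  The argument concludes with the principle that an
integer polynomial of small height cannot be very small on a long arc,
which we use in the manner of Borwein and Erd\'elyi
\cite{borwein-erdelyi}.

The same method limits how small a complex of the kind constructed by
Iyengar and Walker can be.  This is the subject of Section
\ref{section;complex}.

\section{Weights}\label{section;weight}

\subsection*{Notation}

A \emph{variety} is a nonempty reduced separated scheme of finite type
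over $\C$, equipped with the classical topology.  Cohomology has
rational coefficients, and $H_c^*$ denotes cohomology with compact
supports.  For a variety $X$ we put
$$b(X)=\sum_i\dim H_c^i(X).$$
If $X$ is nonsingular, then by Poincar\'e duality and the Chern
character $b(X)$ is the sum of the ordinary Betti numbers, and is the
rank of the topological K-group $K^*(X)$.  We denote by $\norm{P}$ the
sum of the absolute values of the coefficients of a polynomial $P$.

In Sections \ref{section;weight} and \ref{section;power}, $T$ denotes
the algebraic torus $(\C^\times)^r$, where $r\ge1$, and $K=\U(1)^r$
denotes its maximal compact subgroup.  An algebraic action of $T$ is
\emph{almost free} if all its stabilizers are finite.  A variety with
such an action has dimension at least $r$.

\subsection*{The weight polynomial}

See \cite{deligne} and \cite[Ch.~5]{peters-steenbrink} for the facts
in this paragraph.  The groups $H_c^i(X)$ are finite-dimensional and
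carry mixed Hodge structures, which are preserved by automorphisms of
$X$.  The K\"unneth isomorphism and the long exact sequence of a
closed subvariety respect these structures, and the functors $\gr^W_m$
are exact.  The weights of $H_c^i(X)$ lie in $[0,i]$.  If $\dim X=n$,
then $H_c^i(X)=0$ for $i>2n$, and $H_c^{2n}(X)$ is pure of weight
$2n$, of dimension equal to the number of $n$-dimensional irreducible
components of $X$.

For an automorphism $\sigma$ of $X$ of finite order we define
$$
P_{X,\sigma}(z)=\sum_{i,m}(-1)^i
\tr\bigl(\sigma\bigm|\gr^W_mH_c^i(X)\bigr)z^m.
$$
This polynomial is additive for the decomposition of $X$ into a
$\sigma$-stable closed subvariety and its complement.  The
\emph{weight polynomial} of $X$ is $P_X=P_{X,1}$.  Since the weight
$2n$ occurs only in degree $2n$, we have
\begin{equation}\label{equation;weight}
P_X\in\Z[z],\qquad\deg P_X=2n,\qquad\norm{P_X}\le b(X).
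\end{equation}
In particular $P_X\ne0$.

\subsection*{The orbit space}

The quotient of a variety by an almost free action of $T$ need not be
separated.  We therefore work with the locally compact Hausdorff space
$X/K$, and put
$$\ell(X)=\sum_i\dim H_c^i(X/K).$$

\begin{lemma}\label{lemma;strata}
Let $X$ be a $T$-variety of dimension $n$.  Then only finitely many
subgroups of $T$ occur as stabilizers.  If the action is almost free,
then $H_c^i(X/K)=0$ for $i>2n-r$.
\end{lemma}

\begin{proof}
By Sumihiro's theorem \cite{sumihiro}, a normal $T$-variety is covered
by $T$-stable affine open sets.  Hence $X$ contains a $T$-stable open
set which is affine, irreducible and nonsingular.  Embed this set in a
$T$-module, choose coordinates of pure weight, and remove the zeros of
those coordinates which do not vanish identically on it.  What remains
is a nonempty $T$-stable nonsingular open set on which the stabilizer
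is constant.  By Noetherian induction, $X$ has a finite filtration by
$T$-stable closed subsets whose successive differences are of this
form.  This proves the first assertion.  In the almost free case the
quotient of each difference by $K$ is a manifold of dimension at most
$2n-r$, so the second assertion follows from the long exact sequences
of the filtration.
\end{proof}

To put weights on the cohomology of $X/K$ we use algebraic
approximations to the Borel construction.  For $N\ge1$ let
$$
U_N=(\C^{N+1}\setminus\{0\})^r,\qquad B_N=U_N/T=(\P^N)^r,\qquad
X_N=(U_N\times X)/T.
$$
The $T$-bundle $U_N\to B_N$ is trivial over the standard affine
charts, so $X_N$ is a variety, fibred over $B_N$ with fibre $X$.  The
base is paved by affine spaces $\C^{\abs{a}}$, where
$a\in\{0,\dots,N\}^r$ and $\abs{a}=a_1+\cdots+a_r$, each of which lies
in a standard chart.  Accordingly $X_N$ has a filtration by closed
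subvarieties with successive differences $\C^{\abs{a}}\times X$.  The
long exact sequences of this filtration give
\begin{equation}\label{equation;cells}
\dim H_c^i(X_N)\le\sum_a\dim H_c^{i-2\abs{a}}(X).
\end{equation}
They also show that the weights of $H_c^i(X_N)$ are at least $i-2n$,
because the term indexed by $a$ has weights at least $2\abs{a}$ and
vanishes unless $i-2\abs{a}\le2n$.  An automorphism $\sigma$ of $X$ of
finite order which commutes with $T$ acts on $X_N$, and it acts on
each $\C^{\abs{a}}\times X$ as $1\times\sigma$.  Therefore
\begin{equation}\label{equation;borel}
P_{X_N,\sigma}(z)=(1+z^2+\cdots+z^{2N})^rP_{X,\sigma}(z).
\end{equation}

\begin{lemma}\label{lemma;orbit}
Let $X$ be an almost free $T$-variety of dimension $n$.
\begin{enumerate}
\item\label{item;approximate}
$H_c^i(X_N)\cong H_c^i(X/K)$ for $i\le2N$.
\item\label{item;volume}
$\ell(X)\le b(X)\bigl(3en/(2r)\bigr)^r$.
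\item\label{item;product}
$\ell(X\times Y)\le\ell(X)b(Y)$ for every $T$-variety $Y$, where $T$
acts diagonally on $X\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_N=(S^{2N+1})^r$.  Dividing $U_N\times X$ first by the positive
real part of $T$, we see that $X_N$ is homeomorphic to $(S_N\times
X)/K$.  The projection $X_N\to X/K$ is therefore proper, with fibres
$S_N/K_x$.  As the stabilizers $K_x$ are finite, these fibres are
connected and have no rational cohomology in degrees $1$ to $2N$.
Thus \eqref{item;approximate} follows from the Leray spectral
sequence.

Take $N\ge n$ and sum \eqref{equation;cells} over all $i\le2n-r$.
Only the indices $a$ with $\abs{a}\le n-r/2$ contribute, and their
number is $\binom{m}{r}$, where $m=\lfloor n+r/2\rfloor\le3n/2$.  Since
$\binom{m}{r}\le(em/r)^r$, we obtain \eqref{item;volume} from
\eqref{item;approximate} and Lemma \ref{lemma;strata}.

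The map $(X\times Y)_N\to X_N$ is a fibre bundle with fibre $Y$, which
is pulled back from the simply connected space $B_N$.  Its Leray
spectral sequence with compact supports therefore has
$E_2^{pq}=H_c^p(X_N)\otimes H_c^q(Y)$.  By \eqref{item;approximate},
the terms with $p+q\le2N$ have total dimension at most $\ell(X)b(Y)$.
Now let $N$ be large and apply \eqref{item;approximate} to the almost
free $T$-variety $X\times Y$.  This proves \eqref{item;product}.
\end{proof}

\begin{lemma}\label{lemma;divide}
Let $X$ be an almost free $T$-variety and let $\sigma$ be an
automorphism of $X$ of finite order which commutes with $T$.  Then
$P_{X,\sigma}(z)=(1-z^2)^rQ(z)$, where $Q$ is a polynomial satisfying
$\norm{Q}\le\ell(X)$.
\end{lemma}

\begin{proof}
Let $n=\dim X$ and $N>2n$.  Let $Q_N$ be the contribution to
$P_{X_N,\sigma}$ of the groups $H_c^i(X_N)$ with $i\le2n-r$.  Then
$\deg Q_N\le2n$.  The eigenvalues of $\sigma$ are roots of unity, so
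$\norm{Q_N}\le\ell(X)$ by Lemma
\ref{lemma;orbit}\eqref{item;approximate}.  By the same lemma and
Lemma \ref{lemma;strata}, the remaining cohomology of $X_N$ lies in
degrees greater than $2N$, and so has weights greater than $2N-2n$.
It now follows from \eqref{equation;borel} that
$$
\frac{P_{X,\sigma}(z)}{(1-z^2)^r}\equiv Q_N(z)\pmod{z^{2N-2n}}
$$
as formal power series.  Since $2N-2n>2n$, the polynomial $Q_N$ is
independent of $N$.  Letting $N\to\infty$, we find that it is equal to
the left-hand side.
\end{proof}

\section{Cyclic powers}\label{section;power}

The notation is as in Section \ref{section;weight}.  For $k\ge1$ we
let $T$ act diagonally on $X^k$, and we denote by $\sigma_k$ the
cyclic permutation of the factors.  This permutation commutes with
$T$.

\begin{lemma}\label{lemma;cyclic}
$P_{X^k,\sigma_k}(z)=P_X(z^k)$ for every variety $X$.
\end{lemma}

\begin{proof}
Choose a basis of $V=\bigoplus_{i,m}\gr^W_mH_c^i(X)$ which is
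homogeneous for both gradings.  By the K\"unneth theorem, the
corresponding space for $X^k$ is $V^{\otimes k}$, and $\sigma_k$
permutes the product basis up to sign.  The only basis vectors which
contribute to the trace are those of the form $v^{\otimes k}$.  If $v$
has degree $i$ and weight $m$, then $v^{\otimes k}$ has degree $ki$
and weight $km$, and $\sigma_k$ multiplies it by $(-1)^{(k-1)i}$.  Its
contribution is therefore $(-1)^iz^{km}$.
\end{proof}

The point of the next statement is that the $k$th power costs only a
factor $b(X)^k$.  The factor which depends on the dimension is that of
$X$, not that of $X^k$.

\begin{proposition}\label{proposition;character}
Let $X$ be an almost free $T$-variety of dimension $n$ and let
$k\ge1$.  Then
\begin{equation}\label{equation;character}
P_X(z^k)=(1-z^2)^rQ_k(z),\qquad\text{where}\quad
\norm{Q_k}\le b(X)^k\Bigl(\frac{3en}{2r}\Bigr)^r.
\end{equation}
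Hence, for all real $\theta$,
$$
\abs{P_X(e^{i\theta})}\le
b(X)^k\Bigl(\frac{3en\abs{\theta}}{rk}\Bigr)^r.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lemma;orbit}\eqref{item;product} we have
$\ell(X^k)\le\ell(X)b(X)^{k-1}$.  Thus \eqref{equation;character}
follows from Lemma \ref{lemma;orbit}\eqref{item;volume}, Lemma
\ref{lemma;cyclic}, and Lemma \ref{lemma;divide} applied to
$(X^k,\sigma_k)$.  For the last assertion put $z=e^{i\theta/k}$ and
note that $\abs{1-z^2}\le2\abs{\theta}/k$.
\end{proof}

\section{Integer polynomials}\label{section;polynomial}

In this section we draw the numerical consequences of Proposition
\ref{proposition;character}.  We fix integers $n\ge r\ge1$ and $b\ge1$
and a nonzero polynomial $P\in\Z[z]$, and we assume that
\begin{equation}\label{equation;hypothesis}
\norm{P}\le b,\qquad
\abs{P(e^{i\theta})}\le b^k\Bigl(\frac{3en\abs{\theta}}{rk}\Bigr)^r
\end{equation}
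for all integers $k\ge1$ and all real $\theta$.  Since $P(1)=0$, we
have $b\ge2$.  Put
$$L=\log b,\qquad\theta_0=\frac{r^2}{25nL}.$$

\begin{lemma}\label{lemma;arc}
Assume that $L\le r/2$.  Then
$\abs{P(e^{i\theta})}\le(\abs{\theta}/\theta_0)^r$ for all $\theta$,
and $\theta_0\le\pi$.
\end{lemma}

\begin{proof}
Let $k=\lceil r/L\rceil$ and $x=kL/r$.  Then $1\le x\le3/2$, and
therefore $e^x/x<3$.  Since $b^k=e^{xr}$ and $9e<25$, it follows from
\eqref{equation;hypothesis} that
$$
\abs{P(e^{i\theta})}^{1/r}\le
3e\cdot\frac{e^x}{x}\cdot\frac{nL\abs{\theta}}{r^2}
\le\frac{\abs{\theta}}{\theta_0}.
$$
If $\theta_0>\pi$, then $\abs{P}<1$ on the unit circle.  By Parseval's
identity this is impossible for a nonzero integer polynomial.
\end{proof}

\begin{proposition}\label{proposition;height}
We have $L\ge\frac19\sqrt{r^3/n}$.
\end{proposition}

\begin{proof}
As $n\ge r$, we may assume that $L\le r/2$.  The lowest nonzero
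coefficient of $P$ has absolute value at least $1$, so by Jensen's
formula the integral of $\log\abs{P}$ over the unit circle is
nonnegative.  We estimate the integrand by Lemma \ref{lemma;arc} for
$\abs{\theta}\le\theta_0$ and by $L$ elsewhere.  This gives
$$
0\le\int_{-\pi}^\pi\log\abs{P(e^{i\theta})}\,d\theta
\le2\pi L+r\int_{-\theta_0}^{\theta_0}
\log\frac{\abs{\theta}}{\theta_0}\,d\theta=2\pi L-2r\theta_0.
$$
Hence $L^2\ge r^3/(25\pi n)$.  Finally, $25\pi<81$.
\end{proof}

If $P$ has a gap after its constant term, we can do better by
evaluating it near $1$ instead of at $0$.

\begin{proposition}\label{proposition;gap}
Assume that $P\equiv1\pmod{z^c}$, where $1\le c\le2n$.  Then
$L\ge\frac18r\sqrt[3]{c/n}$.
\end{proposition}

\begin{proof}
The asserted bound is at most $\sqrt[3]{2}\,r/8<r/(2\pi)$, so we may
assume that $L<r/(2\pi)$.  Let $\delta=\log(2b)/c$.  Then
$\delta\le2L/c$.  If $\delta\ge1$, then $L\ge c/2$, and Proposition
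\ref{proposition;height} gives $L^3\ge cr^3/(162n)$, which suffices.

Now assume that $\delta<1$ and put $\rho=1-\delta$.  Then
$\abs{P(\rho)-1}\le b\rho^c\le be^{-c\delta}=\frac12$.  Since
$\log\abs{P}$ is subharmonic,
\begin{equation}\label{equation;poisson}
-\log2\le\log\abs{P(\rho)}\le\frac1{2\pi}\int_{-\pi}^\pi
\frac{1-\rho^2}{\abs{e^{i\theta}-\rho}^2}
\log\abs{P(e^{i\theta})}\,d\theta.
\end{equation}
For $\abs{\theta}\le\delta$ we have
$$
\abs{e^{i\theta}-\rho}^2=\delta^2+2\rho(1-\cos\theta)
\le\delta^2(1+\rho),
$$
so on this interval the Poisson kernel in \eqref{equation;poisson} is
at least $1/\delta$.  Let $\tau=\min\{\delta,\theta_0\}$.  By Lemma
\ref{lemma;arc}, $\log\abs{P(e^{i\theta})}\le
r\log(\abs{\theta}/\tau)\le0$ for $\abs{\theta}\le\tau$.  The rest of
the circle contributes at most $L$ to \eqref{equation;poisson}.
Therefore
$$\frac{r\tau}{\pi\delta}\le L+\log2\le2L.$$
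Since $L<r/(2\pi)$, this excludes $\tau=\delta$.  Hence
$\tau=\theta_0$, and substituting $\delta\le2L/c$ we find $L^3\ge
cr^3/(100\pi n)$.  Finally, $100\pi<8^3$.
\end{proof}

\begin{remark}\label{remark;divisible}
A zero of order $r$ at $1$ is a much weaker condition than
\eqref{equation;hypothesis}, as the following standard pigeonhole
argument shows (cf.\ Bombieri and Vaaler \cite{bombieri-vaaler}).  Let
$n\ge2r$.  There are $(h+1)^{n+1}$ polynomials of degree at most $n$
with coefficients in $\{0,\dots,h\}$.  Their first $r$ Taylor
coefficients at $1$ take at most $(h+1)^r(n+1)^{r^2}$ values.  Hence
there is a nonzero integer polynomial $P$ of degree at most $n$ which
is divisible by $(1-z)^r$ and satisfies
$$\log\norm{P}\le\Bigl(\frac{2r^2}{n}+1\Bigr)\log(n+1).$$
For $n=r^2$ this norm is polynomial in $r$, whereas Proposition
\ref{proposition;height} gives $b\ge\exp(\sqrt{r}/9)$.
\end{remark}

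\section{Betti numbers}\label{section;betti}

In this section $G$ denotes a complex linear algebraic group and $X$ a
$G$-variety of dimension $n\ge1$.  The rank of a linear algebraic
group is the dimension of a maximal torus.  We call
$$r=\rank G-\max_{x\in X}\rank G_x$$
the \emph{corank} of the action.  If the stabilizers are finite, the
corank is the rank of $G$.

\subsection*{Reduction to a torus}

\begin{lemma}\label{lemma;torus}
$G$ contains a torus of dimension $r$ which acts almost freely on $X$.
\end{lemma}

\begin{proof}
Let $H$ be a maximal torus of $G$.  By Lemma \ref{lemma;strata} there
are only finitely many stabilizers $H_x$, and each has codimension at
least $r$ in $H$.  Their Lie algebras are rational subspaces of the
Lie algebra of $H$, so there is a rational subspace of dimension $r$
which meets each of them only in $0$.  The corresponding subtorus has
finite stabilizers.
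\end{proof}

\subsection*{The estimates}

\begin{theorem}\label{theorem;rank}
For every $G$-variety $X$ of dimension $n$ and corank $r$,
$$b(X)\ge\exp\Bigl(\frac19\sqrt{\frac{r^3}{n}}\,\Bigr).$$
\end{theorem}

\begin{proof}
For $r=0$ this says that $b(X)\ge1$, which follows from
\eqref{equation;weight}.  Let $r\ge1$.  By Lemma \ref{lemma;torus},
Proposition \ref{proposition;character} and \eqref{equation;weight},
the polynomial $P_X$ is nonzero and satisfies
\eqref{equation;hypothesis} with $b=b(X)$.  Now apply Proposition
\ref{proposition;height}.
\end{proof}

\begin{theorem}\label{theorem;connected}
Let $X$ be an irreducible $G$-variety of dimension $n$ and corank $r$.
Let $c\ge1$ be an integer such that $H_c^i(X)=0$ for $2n-c<i<2n$.
Then
$$b(X)\ge\exp\Bigl(\frac{r}{8}\sqrt[3]{\frac{c}{n}}\,\Bigr).$$
\end{theorem}

\begin{proof}
We may assume that $r\ge1$.  Let $P(z)=z^{2n}P_X(1/z)$.  This
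polynomial has the same norm as $P_X$ and the same absolute value on
the unit circle, so it satisfies \eqref{equation;hypothesis} with
$b=b(X)$.  The group $H_c^{2n}(X)$ is one-dimensional and the other
cohomology groups have weights at most $2n-c$.  Therefore
$P\equiv1\pmod{z^c}$.  Since $P(1)=0$ and $\deg P\le2n$, we have
$c\le2n$.  Now apply Proposition \ref{proposition;gap}.
\end{proof}

For nonsingular varieties these results take the following form, which
is to be compared with the conjectured bound $2^r$.

\begin{corollary}\label{corollary;k}
Let $X$ be a connected nonsingular variety of dimension $n$, on which
a reductive group of rank $r$ acts with finite stabilizers.
\begin{enumerate}
\item
The rank of $K^*(X)$ is at least
$\exp\bigl(\frac19\sqrt{r^3/n}\bigr)$.
\item
If $H^i(X)=0$ for $0<i<c$, then the rank of $K^*(X)$ is at least
$\exp\bigl(\frac18r\sqrt[3]{c/n}\bigr)$.
\end{enumerate}
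\end{corollary}

\begin{proof}
This follows from Theorems \ref{theorem;rank} and
\ref{theorem;connected} by Poincar\'e duality.
\end{proof}

\begin{example}\label{example;torsor}
Let $Y$ be any variety of dimension $m$ and let $E_1$, \dots, $E_r$ be
algebraic line bundles on $Y$.  Let $X$ be the fibre product of the
complements of their zero sections.  Then $(\C^\times)^r$ acts freely
on $X$, so
$$\log b(X)\ge\frac19\sqrt{\frac{r^3}{m+r}}.$$
If $m\le3r$, we find $b(X)\ge e^{r/18}$.  If $m+r\le r^{3/2}$, we find
$b(X)\ge\exp(r^{3/4}/9)$.
\end{example}

\begin{example}\label{example;connected}
The variety $(\C^d\setminus\{0\})^r$, which has the homotopy type of a
product of $r$ spheres, is an extremal case of the toral rank
conjecture.  For this variety $n=rd$ and $c=2d-1$, so $c\ge n/r$.  Now
let $X$ be any variety as in Corollary \ref{corollary;k} whose
connectivity is of this order, say $c\ge\varepsilon n/r$.  Then the
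rank of $K^*(X)$ is at least
$\exp\bigl(\frac18\varepsilon^{1/3}r^{2/3}\bigr)$, however large $n$
may be.
\end{example}

\begin{remark}\label{remark;topological}
Lemmas \ref{lemma;orbit} and \ref{lemma;cyclic} have evident
topological analogues, but Lemma \ref{lemma;divide} does not.  The
differentials in the spectral sequence of the Borel construction
preserve weights, whereas they change degrees, so the Poincar\'e
polynomial cannot take the place of the weight polynomial.  We do not
know whether Theorem \ref{theorem;rank} holds for almost free actions
on arbitrary compact manifolds.
\end{remark}

\section{Graded free complexes}\label{section;complex}

Let $S=\C[t_1,\dots,t_r]$, where $r\ge1$ and each $t_j$ has degree
$1$.  Let $F$ be a bounded complex of finitely generated graded free
$S$-modules, with differentials of internal degree $0$.  Write
$F_i=\bigoplus_jS(-j)^{\beta_{ij}}$ and put
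$$
b(F)=\sum_{i,j}\beta_{ij},\qquad
P_F(z)=\sum_{i,j}(-1)^i\beta_{ij}z^j,\qquad
\ell(F)=\sum_i\dim_\C H_i(F).
$$
We assume that $\ell(F)$ is finite and that $\beta_{ij}=0$ unless
$0\le j\le n$.  Walker \cite{walker} proved that $b(F)\ge2^r$ if $F$
resolves a nonzero module, and Iyengar and Walker
\cite{iyengar-walker} found nonexact complexes with $b(F)<2^r$ for all
$r\ge8$.  In this setting the internal degree plays the part of the
weight.

\begin{lemma}\label{lemma;complex}
$\ell(F^{\otimes k})\le b(F)^k\binom{n}{r}$ for all $k\ge1$, where the
tensor power is taken over $S$.
\end{lemma}

\begin{proof}
Filtering the last $k-1$ factors by homological degree gives
$\ell(F^{\otimes k})\le\ell(F)b(F)^{k-1}$.  It therefore suffices to
treat the case $k=1$, and we may assume that $H(F)\ne0$.  Let $m$ be
the largest internal degree in which $H(F)$ is nonzero, and consider
the spectral sequence
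$$
E^2_{pq}=\Tor^S_p(H_q(F),\C)\Longrightarrow H_{p+q}(F\otimes_S\C).
$$
Computing with the Koszul complex, we see that in internal degree
$m+r$ the term $E^2_{pq}$ vanishes for $p\ne r$ and is isomorphic to
$H_q(F)_m$ for $p=r$.  So $F\otimes_S\C$ is nonzero in internal degree
$m+r$, whence $m\le n-r$.  The part of $F$ of internal degree at most
$n-r$ has dimension at most $b(F)\binom{n}{r}$.
\end{proof}

\begin{theorem}\label{theorem;complex}
Assume that $P_F\ne0$.  Then
$b(F)\ge\exp\bigl(\frac19\sqrt{r^3/n}\bigr)$.  If moreover
$P_F\equiv1\pmod{z^c}$ for some $c\ge1$, then
$b(F)\ge\exp\bigl(\frac18r\sqrt[3]{c/n}\bigr)$.
\end{theorem}

\begin{proof}
The cyclic permutation $\sigma_k$ acts $S$-linearly on the complex
$F^{\otimes k}$, with the usual signs.  By the calculation in Lemma
\ref{lemma;cyclic},
$$
\sum_{i,j}(-1)^i\tr\bigl(\sigma_k\bigm|(F^{\otimes k})_{i,j}\bigr)z^j
=\frac{P_F(z^k)}{(1-z)^r}.
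$$
In each internal degree $j$ the complex is finite-dimensional, so the
left-hand side does not change when we replace $F^{\otimes k}$ by its
homology.  It is therefore a polynomial of norm at most
$\ell(F^{\otimes k})$.  Taking $k=1$, we see that $(1-z)^r$ divides
$P_F$, so that $r\le n$ and, in the second assertion, $c\le n$.
Putting $z=e^{i\theta/k}$ and using Lemma \ref{lemma;complex}, we
obtain
$$
\abs{P_F(e^{i\theta})}\le
b(F)^k\Bigl(\frac{en\abs{\theta}}{rk}\Bigr)^r.
$$
Thus $P_F$ satisfies \eqref{equation;hypothesis} with $b=b(F)$, and
the result follows from Propositions \ref{proposition;height} and
\ref{proposition;gap}.
\end{proof}

\end{document}
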